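# A SHORT PROOF OF THE ERROR LIMIT THEOREM FOR THE MILSTEIN SCHEME DRIVEN BY CONTINUOUS SEMIMARTINGALES

Claude

*Autonomous unpublished manuscript*

Yan characterized the continuous local martingales for which the Milstein scheme converges at rate $1/n$, and identified the limit of the normalized error. We give a short, self-contained proof. Sufficiency is reduced by one trilinear inequality to Donsker's theorem, and necessity follows from one scalar test equation. The same argument covers semimartingales with drift in $L^{3/2}$, where $L^2$ was assumed before. One of Yan's equivalent conditions must be stated for running maxima, and we show by an example that its printed form, with terminal values, is too weak.

**1. Introduction.** Let $Y$ be a continuous $d$-dimensional semimartingale on $[0,1]$, null at zero, on a filtered space satisfying the usual conditions. Let $X$ solve

$$X_t=x_0+\int_0^t f(X_s)\,dY_s,\qquad x_0\in\mathbb R^q,\tag{1}$$

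where $f$ is a $q\times d$ matrix of $C^2$ functions with at most linear growth. Denote its columns by $F_1,\dots,F_d$. For $s\in I_k=((k-1)/n,k/n]$ put $n(s)=(k-1)/n$, and write $V^{(n)}_s=V_s-V_{n(s)}$ for any process $V$. The Milstein scheme is

$$X^n_t=x_0+\sum_p\int_0^t\big[F_p(X^n_{n(s)})+DF_p(X^n_{n(s)})\,f(X^n_{n(s)})\,Y^{(n)}_s\big]\,dY^p_s,\tag{2}$$

and its error is $U^n=X^n-X$.

Limit laws for discretization errors go back to Rootzén [10]. The Euler scheme was treated by Kurtz and Protter [8] and by Jacod and Protter [5], who found the exact condition for the rate $1/\sqrt n$. Yan [11] did the same for (2). When $Y$ is a local martingale, the rate is $1/n$ if and only if the matrix $C=[Y,Y]$ satisfies

$$C_t=\int_0^t c_s\,ds,\qquad\int_0^1\|c_s\|^3\,ds<\infty\quad\text{a.s.},\tag{3}$$

with $c$ predictable and nonnegative definite. In that case $nU^n$ converges in law to the solution of a linear equation.

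Yan's proof, the only one we know, computes the limits of all brackets of two arrays of iterated integrals and then applies Jacod's stable limit theorem [4]. The drift is handled by six further limit relations. For the converse, the arrays are recovered entry by entry from a family of test equations.

We compute no limit of brackets. The arrays are trilinear in $Y$, and a single inequality makes them continuous in $Y$, uniformly in $n$. This reduces the problem to Brownian motion together with the time coordinate, where the arrays are sums of i.i.d. variables. For the converse we choose an equation whose two error terms have the same sign, so that they cannot cancel. Beyond textbook stochastic calculus [9], the only limit theorems needed are Donsker's theorem [2] and the law of large numbers.

Several ingredients are borrowed. The arrays, the form of the error equation, the freezing of the volatility and the sixth-moment argument in Theorem 4.1 come from [11], which builds on [5, 8]. Theorem 3.1 rests on F. Riesz's criterion for a derivative to lie in $L^p$. Lemmas 7.3 and 7.4 are easy cases of results in [7] and [5, Section 2]; we include their proofs. Passing to rough coefficients by estimates uniform in $n$ is a familiar device, used recently for the Euler scheme in [3]. An approximation argument close to that of Lemma 7.4(b) appears in [6].

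One statement in [11] needs a correction. Condition (b) of Theorem 4.2 there asks for tightness of the *terminal values* of certain local martingales. The argument given for it is valid only for their *running maxima*. We prove the theorem with running maxima, and show in Section 6 that the implication (b) $\Rightarrow$ (a) is false as printed. All other assertions of Theorems 4.2, 4.3, 5.1 and 5.2 of [11] are proved below.

We write $V^*=\sup_{t\le1}|V_t|$ and $\Delta_kV=V_{k/n}-V_{(k-1)/n}$. The letter $\kappa$ denotes constants independent of $n$.

DEFINITION. For a real continuous semimartingale $V$ null at zero, let $|V|_\star$ be $[V,V]_1^{1/2}$ plus the total variation of the finite variation part of $V$. For vectors, sum over the components. Following [5], a sequence $V^n$ *has* $(\star)$ if $|V^n|_\star$ is tight.

A sequence $V^n$ of continuous processes converges *stably* to a process $V$, defined on an extension of the space, if $E[\xi\,\phi(V^n)]\to E[\xi\,\phi(V)]$ for every bounded variable $\xi$ on the original space and every bounded $\phi$ continuous for the uniform norm. All our extensions are obtained by adjoining independent Brownian motions. Three standard facts will be used.

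- **(P1)** We have $|\int G\,dV|_\star\le G^*|V|_\star$. If $|V^n|_\star$ is tight, or tends to $0$ in probability, then the same holds for $V^{n*}$. For local martingales the converse is true as well. This follows from the Burkholder–Davis–Gundy (BDG) inequalities by stopping.
- **(P2)** Stable convergence is preserved by continuous maps and by adjoining a variable defined on the original space. In particular it implies $(Y,V^n)\Rightarrow(Y,V)$.
- **(P3)** Suppose that $V^{n,\ell}\to V^{\infty,\ell}$ stably for each $\ell$, that $(V^{\infty,\ell}-V)^*\to0$ in probability, and that $\lim_\ell\limsup_nP((V^n-V^{n,\ell})^*>\varepsilon)=0$ for all $\varepsilon>0$. Then $V^n\to V$ stably, as one sees by testing against Lipschitz $\phi$.

Section 2 derives the error equation, and Section 3 gives a criterion for (3). The main theorems are in Section 4, and their extension to semimartingales is in Section 5. Section 6 contains the example, which is not needed elsewhere. Four lemmas, independent of the other sections, are proved in Section 7.

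**2. Results on the error distribution.** Define

$$Z^{nij}_s=\int_{n(s)}^sY^{i(n)}_r\,dY^j_r,\qquad M^{npij}_t=\int_0^tZ^{nij}_s\,dY^p_s,\qquad N^{npij}_t=\int_0^tY^{i(n)}_sY^{j(n)}_s\,dY^p_s,$$

and let $\Gamma^n(Y)=(nM^n,nN^n)$. By Itô's formula,

$$Y^{i(n)}Y^{j(n)}=Z^{nij}+Z^{nji}+C^{ij(n)}.\tag{4}$$

Fix $s$ and put $x=X^n_{n(s)}$. By (2), $X^n_s=x+u+v$, where

$$u=\sum_iF_i(x)Y^{i(n)}_s,\qquad v=\sum_{i,j}DF_j(x)F_i(x)Z^{nij}_s.$$

Let $Q_p$ be the symmetric bilinear map $\int_0^1(1-r)D^2F_p(x+r(u+v))\,dr$. Taylor's formula gives

$$F_p(X^n_s)-F_p(x)-DF_p(x)u=DF_p(x)v+Q_p(2u+v,v)+Q_p(u,u).$$

The right side equals $\sum_{i,j}\big(g^n_{pij}Z^{nij}_s+h^n_{pij}Y^{i(n)}_sY^{j(n)}_s\big)$, with

$$g^n_{pij}=\big[DF_p(x)+Q_p(2u+v,\cdot)\big]DF_j(x)F_i(x),\qquad h^n_{pij}=Q_p(F_i(x),F_j(x)).$$

Put $G^n_p=\int_0^1DF_p(X+rU^n)\,dr$. Subtracting (1) from (2), we obtain the exact equation

$$U^n=\sum_p\int G^n_pU^n\,dY^p-R^n,\qquad R^n=\sum_{p,i,j}\int\big(g^n_{pij}\,dM^{npij}+h^n_{pij}\,dN^{npij}\big).\tag{5}$$

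If $U^{n*}\to0$ in probability, then $x-X_s$, $u$ and $u+v$ tend to $0$ uniformly in $s$, in probability. In the same sense, therefore,

$$G^n_p\to DF_p(X),\qquad g^n_{pij}\to(DF_p\,DF_j\,F_i)(X),\qquad h^n_{pij}\to\tfrac12D^2F_p(F_i,F_j)(X).\tag{6}$$

THEOREM 2.1. *Suppose that $\Gamma^n(Y)$ has $(\star)$ and converges stably to a continuous semimartingale $(M,N)$. Then, for all $x_0$ and $f$, the sequence $nU^n$ has $(\star)$ and converges stably to the solution $U$ of*

$$\begin{aligned}U_t={}&\sum_p\int_0^tDF_p(X_s)U_s\,dY^p_s-\sum_{p,i,j}\int_0^t(DF_p\,DF_j\,F_i)(X_s)\,dM^{pij}_s\\&-\frac12\sum_{p,i,j}\int_0^tD^2F_p(F_i,F_j)(X_s)\,dN^{pij}_s.\end{aligned}\tag{7}$$

This is equation (8) of [11], written in terms of the columns of $f$.

PROOF. Let $T_n=\inf\{t:|U^n_t|\ge1\}\wedge1$. On $[0,T_n]$ we have $|X^n|\le X^*+1$. Hence $x$, $u$ and $u+v$, and with them $G^n$, $g^n$ and $h^n$, are bounded there by a finite random variable not depending on $n$. By (P1), $n\sup_{t\le T_n}|R^n_t|$ is tight.

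Lemma 7.4(a), applied to (5) stopped at $T_n$, shows that $n\sup_{t\le T_n}|U^n_t|$ is tight. Thus $P(T_n<1)\to0$, the sequence $nU^{n*}$ is tight, and (6) holds.

By Lemma 7.3, $nR^n$ has $(\star)$ and converges stably to the sum of the $dM$ and $dN$ integrals in (7). Lemma 7.4(b) now gives the convergence of $nU^n$. Property $(\star)$ follows from (5) and (P1). $\square$

**3. Continuous processes with finite variation.** For a continuous nondecreasing process $K$, put

$$D^n(K)=n^2\sum_k(\Delta_kK)^3=3n^2\int_0^1(K^{(n)}_s)^2\,dK_s.$$

THEOREM 3.1. *If $D^n(C^{ii})$ is tight for each $i$, then (3) holds.*

PROOF. Let $c^n=n\Delta_kC^{ii}$ on $I_k$, so that $D^n(C^{ii})=\int_0^1(c^n_s)^3ds$. Tightness and Fatou's lemma give $\liminf_nD^n(C^{ii})<\infty$ a.s. So, for almost every $\omega$, a subsequence of $c^n$ converges weakly in $L^3[0,1]$. The primitives of $c^n$ converge uniformly to $C^{ii}$, so $C^{ii}$ has a density in $L^3$.

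The same is true of $C^{ij}$, because $2|dC^{ij}|\le dC^{ii}+dC^{jj}$. For a predictable version, take $c_s=\lim_nn(C_s-C_{s-1/n})$ where the limit exists, and $0$ elsewhere. $\square$

**4. Continuous local martingales.** The next two theorems are Theorems 4.2 and 4.3 of [11]. We write $M^p$ and $N^p$ for the matrices $(M^{pij})_{i,j}$ and $(N^{pij})_{i,j}$, and $\tau$ for transposition.

THEOREM 4.1. *For a continuous local martingale $Y$, the following are equivalent.*

(a) *Condition (3) holds.*

(b) *For each $i$, the sequence $n(N^{niii})^*$ is tight.*

(c) *For each $i$, the sequence $n^2[N^{niii},N^{niii}]_1$ is tight.*

*Suppose they hold, and let $\sigma$ be a predictable $d\times m$ matrix process with $c=\sigma\sigma^\tau$. Then $Y=\int\sigma\,dW$ for an $m$-dimensional Brownian motion $W$ on an extension of the space. The sequence $(nM^n,nN^n)$ has $(\star)$ and converges stably to $(M,N)$, where*

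$$M^p_t=\frac1{\sqrt6}\sum_{\gamma=1}^m\int_0^t\sigma^{p\gamma}_s\,\sigma_s\,dB^\gamma_s\,\sigma_s^\tau,\tag{8}$$

$$N^p_t=M^p_t+(M^p_t)^\tau+\sum_{\gamma=1}^m\int_0^tc_s\,\sigma^{p\gamma}_s\Big(\frac{dW^\gamma_s}2+\frac{d\bar W^\gamma_s}{\sqrt{12}}\Big).\tag{9}$$

*Here $B^\gamma=(B^{\gamma\alpha\beta})_{1\le\alpha,\beta\le m}$. The $B^{\gamma\alpha\beta}$ and $\bar W^\gamma$ are independent standard Brownian motions on a further extension, independent of the space carrying $Y$ and $W$. In particular $(Y,nM^n,nN^n)\Rightarrow(Y,M,N)$.*

Formulas (8) and (9) are (50) and (51) of [11], with Yan's auxiliary matrices $V^p$ written out.

PROOF. Assume (a). We allow a drift, since this costs nothing and will be used in Section 5. So let $Y=H+\int a\,ds$, where $H$ is a local martingale and $\int_0^1|a_s|^{3/2}ds<\infty$ a.s. The present theorem is the case $a=0$.

*Step 1: Representation.* Let $\sigma^+$ be the Moore–Penrose inverse of $\sigma$, and $W'$ an independent Brownian motion. By Lévy's theorem,

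$$W=\int\sigma^+dH+\int(I-\sigma^+\sigma)\,dW'$$

is a Brownian motion, and $H=\int\sigma\,dW$. Put $W^0_t=t$, $\hat W=(W^0,W^1,\dots,W^m)$ and $\theta=(a,\sigma)$. Then $Y=\int\theta\,d\hat W$.

By Lemma 7.2, $\Gamma^n(\hat W)$ converges stably to an explicit pair of arrays $\hat\Gamma$. We claim that $\Gamma^n(Y)$ has $(\star)$ and that

$$\Gamma^n(Y)\longrightarrow\int\theta^{\otimes3}\,d\hat\Gamma\quad\text{stably}.\tag{10}$$

Here, in each of the two arrays, the $(p,i,j)$ entry of the integral is $\sum_{\gamma,\alpha,\beta}\int\theta^{p\gamma}\theta^{i\alpha}\theta^{j\beta}\,d\hat\Gamma^{\gamma\alpha\beta}$. When $a=0$, inserting (15) turns this into (8) and (9).

By stopping and (P3), we may assume that $\int_0^1(|\sigma|^6+|a|^{3/2})\,ds$ is bounded. The norm $\|Y\|_\circ$ defined in Section 7 is then finite. Lemma 7.1 shows that $\Gamma^n(Y)$ and $\Gamma^n(\hat W)$ have $(\star)$.

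*Step 2: Approximation.* Choose bounded continuous adapted processes $\theta^\ell$ with $\|\int\theta^\ell d\hat W-Y\|_\circ\to0$. To obtain them, truncate $\theta$ and then average it over a short interval preceding the current time. Let $Y^{n,\ell}=\int\theta^\ell_{n(s)}\,d\hat W_s$. On each $I_k$ the integrand is a constant matrix, known at the left endpoint. Hence

$$\Gamma^n(Y^{n,\ell})=\int(\theta^\ell_{n(s)})^{\otimes3}\,d\Gamma^n(\hat W)_s.$$

By Lemma 7.3, this converges stably to $\int(\theta^\ell)^{\otimes3}d\hat\Gamma$ as $n\to\infty$.

Bounded convergence gives $\lim_\ell\limsup_n\|Y^{n,\ell}-Y\|_\circ=0$. So, by (14),

$$\lim_\ell\limsup_nE\,|\Gamma^n(Y^{n,\ell})-\Gamma^n(Y)|_\star=0.$$

Finally, $\int(\theta^\ell)^{\otimes3}d\hat\Gamma\to\int\theta^{\otimes3}d\hat\Gamma$ uniformly in probability. Indeed, by (15) the only nonzero terms are Brownian integrals of products $\sigma\sigma\sigma$ and Lebesgue integrals of products $a\sigma\sigma$. By Hölder's inequality, these products converge in $L^2(P\otimes ds)$ and $L^1(P\otimes ds)$, respectively. Now (P1) and (P3) give (10).

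*Step 3: The equivalences.* Let $Y$ be a local martingale. We have shown that (a) implies $(\star)$, hence (c). Conditions (b) and (c) are equivalent by (P1).

Assume (c). For a bounded continuous martingale $L$ null at zero, the BDG and Doob inequalities and Itô's formula give

$$E[L,L]_1^3\le\kappa EL_1^6=15\kappa\,E\int_0^1L^4\,d[L,L].$$

The inequality between the outer terms extends to continuous local martingales by monotone convergence. Let $T=\inf\{t:n^2[N^{niii},N^{niii}]_t\ge r\}\wedge1$. Apply the inequality to the increment of $Y^i_{\cdot\wedge T}$ on each $I_k$, and sum over $k$. This gives $ED^n(C^{ii}_{\cdot\wedge T})\le\kappa r$, and therefore

$$P(D^n(C^{ii})>\lambda)\le\kappa r/\lambda+P\big(n^2[N^{niii},N^{niii}]_1\ge r\big).$$

Thus $D^n(C^{ii})$ is tight, and Theorem 3.1 yields (a). $\square$

THEOREM 4.2. *Let $Y$ be a continuous local martingale, and fix $q\ge1$. The following are equivalent.*

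(a) *For all $x_0$ and $f$, the sequence $nU^{n*}$ is tight.*

(b) *For all $x_0$ and $f$, the sequence $(Y,nU^n)$ converges in law.*

(c) *Condition (3) holds.*

*In this case $nU^n$ converges stably to the solution of (7), with $M$ and $N$ given by (8) and (9).*

PROOF. Theorems 2.1 and 4.1 show that (c) implies (b) and the last assertion. Clearly (b) implies (a).

Assume (a). Fix $i$ and $\delta>0$, and consider the scalar equation

$$X_t=\frac\pi8+\delta\int_0^t\cos X_s\,dY^i_s.\tag{11}$$

If $q>1$, the other coordinates are kept constant. By (5), (a) and (P1), $nR^{n*}$ is tight. Since $R^n$ is a local martingale, $n^2[R^n,R^n]_1$ is tight too.

Write $g^n=g^n_{iii}$ and $h^n=h^n_{iii}$. By (4), $R^n=\int\rho^n\,dY^i$ with

$$\rho^n=\big(h^n+\tfrac12g^n\big)(Y^{i(n)})^2-\tfrac12g^n\,C^{ii(n)}.$$

Since $U^{n*}\to0$ in probability, (6) gives

$$h^n+\tfrac12g^n\to-\tfrac12\delta^3\cos X\cos2X,\qquad g^n\to\delta^3\sin^2X\cos X.$$

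Let $\Omega_\delta$ be the event that $X$ stays in $[\pi/12,\pi/6]$. On $\Omega_\delta$ the first limit is negative, the second is positive, and both are bounded away from zero. So there is $\varepsilon=\varepsilon(\delta)>0$ such that $\rho^n\le-\varepsilon C^{ii(n)}$ on $\Omega_\delta$, outside an event whose probability tends to $0$. Where this inequality holds,

$$n^2[R^n,R^n]_1\ge\tfrac13\varepsilon^2D^n(C^{ii}).$$

It follows that $\lim_{\lambda\to\infty}\limsup_nP(D^n(C^{ii})>\lambda)\le1-P(\Omega_\delta)$. As $|X-\pi/8|_\star\le\delta|Y^i|_\star$, we have $P(\Omega_\delta)\to1$ when $\delta\to0$. Hence $D^n(C^{ii})$ is tight, and Theorem 3.1 gives (c). $\square$

**5. Continuous semimartingales.** Let $Y=H+A$, with $H$ a continuous local martingale and $A$ continuous, adapted and of finite variation. Consider the condition

$$A_t=\int_0^ta_s\,ds,\qquad\int_0^1|a_s|^{3/2}\,ds<\infty\quad\text{a.s.}\tag{12}$$

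The following result contains Theorems 5.1 and 5.2 of [11], where the exponent in (12) is $2$.

THEOREM 5.1. (a) *Assume (3) and (12), and write $H=\int\sigma\,dW$ as above. Then $(nM^n,nN^n)$ has $(\star)$ and converges stably to $(M,\bar N)$, where $M$ and $N$ are given by (8) and (9) and*

$$\bar N^p_t=N^p_t+\frac12\int_0^tc_s\,a^p_s\,ds.$$

*For all $x_0$ and $f$, the sequence $nU^n$ has $(\star)$ and converges stably to the solution of (7) with $\bar N$ in place of $N$.*

(b) *Make no assumption on $A$. If $(nM^n,nN^n)$ has $(\star)$, or if $nU^n$ has $(\star)$ for all $x_0$ and $f$, then (3) holds.*

PROOF. Part (a) is (10) followed by Theorem 2.1. The extra term in $\bar N$ comes from the entries with $\gamma=0$ in (15).

For (b), identity (4) gives

$$n(N^{niii}-2M^{niii})=n\int C^{ii(n)}dY^i.$$

The bracket of this process at time $1$ is $\frac13D^n(C^{ii})$, so Theorem 3.1 applies under the first hypothesis. Under the second, (5) and (P1) show that $n^2[R^n,R^n]_1$ is tight for equation (11). The rest of the proof of Theorem 4.2 is then unchanged. $\square$

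**6. An example.** We show that $(N^{niii})^*$ cannot be replaced by $N^{niii}_1$ in Theorem 4.1(b). For a real continuous local martingale $L$, put

$$e_n(L)=\int_0^1(L^{(n)}_s)^2\,dL_s.$$

By (P1), $e_n(L)\to0$ in probability.

THEOREM 6.1. *There is a real continuous local martingale $Y$ such that $ne_n(Y)\to0$ in probability, while $d[Y,Y]$ is a.s. a nonzero singular measure.*

PROOF. We first cancel the error along a sparse sequence of grids. A time change then makes long ranges of $n$ behave like these grids, and a randomization takes care of the remaining $n$. In Steps 1 and 2, $(m_j)_{j\ge1}$ is an arbitrary fixed sequence of positive integers.

*Step 1.* We construct integers $p_1=2,p_2,\dots$ and a continuous local martingale $L$ with $[L,L]_1\ge1/2$ such that

$$P\big(|e_{p_j}(L)|>2^{1-j}/m_j\big)\le2^{1-j},\qquad j\ge1.\tag{13}$$

Each $p_{j+1}$ will be a proper multiple of $p_j$, determined by $m_1,\dots,m_j$.

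Take independent Brownian motions $b^0,b^1,\dots$ on $[0,\infty)$, and let $L^0_t=b^0_{t\wedge1/2}$. Suppose that $p_j$ and $L^{j-1}$ are defined, with $L^{j-1}$ constant on $[1-1/p_j,1]$. The local martingale $\int(b^j)^2db^j$ has unbounded bracket, so it first reaches the value $-e_{p_j}(L^{j-1})$ at a finite time $T_j$.

Let $\psi_j:[0,1]\to[0,\infty]$ be continuous and nondecreasing, equal to $0$ up to time $1-1/p_j$ and to $\infty$ from time $1-1/(2p_j)$ on. Set

$$L^j_t=L^{j-1}_t+b^j_{T_j\wedge\psi_j(t)}.$$

Then $L^j$ is a continuous local martingale, constant on $[1-1/(2p_j),1]$, and $e_{p_j}(L^j)=0$.

For any proper multiple $p_{j+1}$ of $p_j$ and any $i\le j$,

$$e_{p_i}(L^{j+1})-e_{p_i}(L^j)=\int_0^{T_{j+1}}\big(L^j_1-L^j_{1-1/p_i}+b^{j+1}_s\big)^2\,db^{j+1}_s.$$

The integrand does not depend on $p_{j+1}$. As $p_{j+1}\to\infty$ we have $e_{p_{j+1}}(L^j)\to0$, so $T_{j+1}\to0$ in probability by Brownian scaling. We may therefore take the least proper multiple $p_{j+1}$ for which, with probability at least $1-2^{-j}$, both $T_{j+1}\le2^{-j}$ and the displayed difference is at most $2^{-j}/m_i$ in absolute value for every $i\le j$.

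By the Borel–Cantelli lemma, $\sum_jT_j<\infty$ a.s. So $L^j$ converges to a continuous local martingale $L$, and $e_{p_i}(L^j)\to e_{p_i}(L)$ in probability. Summing the differences over $j\ge i$ gives (13).

*Step 2.* Put $K_0=[0,1]$, $p_0=1$ and $m_0=0$. We define nested sets $K_j$, each a union of $p_j$ disjoint nondegenerate closed intervals.

Inside each component of $K_{j-1}$ choose $p_j/p_{j-1}$ disjoint such intervals, so that the $p_j$ intervals have total length at most $2^{-j}$. Choose $n_j>m_{j-1}$ so that all gaps between them are longer than $1/n_j$. These choices are made by a fixed rule and depend only on $m_1,\dots,m_{j-1}$. Then shrink each interval, again by a fixed rule, so that it contains no fraction with denominator at most $m_j$. Let $K_j$ be the union of the shrunken intervals.

Let $\varphi$ be the continuous distribution function that gives mass $1/p_j$ to every component of $K_j$, for all $j$. Put $Y=L\circ\varphi$. This is a continuous local martingale, and $d[Y,Y]$ is a nonzero measure carried by the Lebesgue null set $\bigcap_jK_j$.

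If $n_j\le n\le m_j$, the grid $\{k/n\}$ avoids $K_j$ and meets every gap of $K_j$. So $\varphi$ maps it onto $\{k/p_j\}$, and $e_n(Y)=e_{p_j}(L)$.

*Step 3.* Now choose the $m_j$ at random, independently of the Brownian motions, and include them in $\mathcal F_0$. Given $m_1,\dots,m_{j-1}$, let $\nu(m)>m$ be the value of $n_{j+1}$ that results from the choice $m_j=m$. Take $m_j$ uniformly among the first $2^j$ terms of the sequence

$$n_j,\ \nu(n_j),\ \nu(\nu(n_j)),\ \dots$$

The corresponding intervals $(m,\nu(m))$ are disjoint. Hence $P(m_j<n<n_{j+1})\le2^{-j}$ for every fixed $n$.

Conditionally on $(m_j)$, the process $Y$ is a continuous local martingale, so it is one unconditionally. For each $J$, the variable $n_J$ takes finitely many values. If $n$ exceeds all of them, then $n_j\le n<n_{j+1}$ for some $j\ge J$. By (13) and Step 2,

$$P\big(n|e_n(Y)|>2^{1-J}\big)\le\sum_{j\ge J}(2^{-j}+2^{1-j})=6\cdot2^{-J}.$$

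Thus $ne_n(Y)\to0$ in probability. $\square$

**7. Some lemmas.** For a real process $V=\int\sigma\,dW+\int a\,ds$, where $\sigma$ is a row vector, define

$$\|V\|_\circ=\Big\|\Big(\int_0^1|\sigma_s|^6ds\Big)^{1/6}+\Big(\int_0^1|a_s|^{3/2}ds\Big)^{2/3}\Big\|_{L^6(P)}.$$

For vector processes, sum over the components.

LEMMA 7.1. *Let $V^1,V^2,V^3$ be of this form, and let $Z_s$ be either $\int_{n(s)}^sV^{1(n)}dV^2$ or $V^{1(n)}_sV^{2(n)}_s$. Then*

$$nE\Big|\int Z\,dV^3\Big|_\star\le\kappa\|V^1\|_\circ\|V^2\|_\circ\|V^3\|_\circ.$$

*Consequently, for vector processes $Y$ and $Y'$ of this form,*

$$E|\Gamma^n(Y)-\Gamma^n(Y')|_\star\le\kappa\|Y-Y'\|_\circ\big(\|Y\|_\circ+\|Y'\|_\circ\big)^2.\tag{14}$$

PROOF. For a random sequence $\xi=(\xi_k)_{k\le n}$, write $\|\xi\|_p=(E\sum_k|\xi_k|^p)^{1/p}$. For a process $G$, write $\overline G_k=\sup_{I_k}|G|$. Given $V$, put

$$v_k=\Big(\int_{I_k}|\sigma|^2ds\Big)^{1/2},\qquad w_k=\int_{I_k}|a|\,ds.$$

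Hölder's inequality gives $v_k^6\le n^{-2}\int_{I_k}|\sigma|^6ds$ and $w_k^{3/2}\le n^{-1/2}\int_{I_k}|a|^{3/2}ds$. Since also $\sum_kw_k^6\le(\sum_kw_k^{3/2})^4$, each of $\|v\|_6$, $\|w\|_6$ and $\|w\|_{3/2}$ is at most $n^{-1/3}\|V\|_\circ$.

Let $J_s=\int_{n(s)}^sG\,dV$. The BDG inequality on each $I_k$ gives $\|\overline J\|_p\le\kappa\|\overline G\,(v+w)\|_p$. With $G=1$ and $p=6$, we get

$$\|\overline{V^{(n)}}\|_6\le\kappa n^{-1/3}\|V\|_\circ.$$

For the first choice of $Z$, take $G=V^{1(n)}$, $V=V^2$ and $p=3$, and apply Hölder's inequality. For the second, Hölder's inequality alone suffices. In both cases,

$$\|\overline Z\|_3\le\kappa n^{-2/3}\|V^1\|_\circ\|V^2\|_\circ.$$

Finally, with $v$ and $w$ attached to $V^3$,

$$E\Big|\int Z\,dV^3\Big|_\star\le\|\overline Zv\|_2+\|\overline Zw\|_1\le\|\overline Z\|_3\big(\|v\|_6+\|w\|_{3/2}\big).$$

This proves the first inequality, and (14) follows by trilinearity. $\square$

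LEMMA 7.2. *Let $\hat W=(W^0,\dots,W^m)$, where $W^0_t=t$ and $W=(W^1,\dots,W^m)$ is a Brownian motion. Then $\Gamma^n(\hat W)$ converges stably to $\hat\Gamma=(\hat M,\hat N)$, where*

$$\hat M^{\gamma\alpha\beta}=\frac{B^{\gamma\alpha\beta}}{\sqrt6},\qquad\hat N^{\gamma\alpha\beta}=\hat M^{\gamma\alpha\beta}+\hat M^{\gamma\beta\alpha}+\mathbf 1_{\{\alpha=\beta\ge1\}}\Big(\frac{W^\gamma}2+\frac{\bar W^\gamma}{\sqrt{12}}\Big).\tag{15}$$

*Here $B^{\gamma\alpha\beta}$ and $\bar W^\gamma$ vanish if any of their indices is $0$. The remaining ones are independent standard Brownian motions, independent of the original space.*

PROOF. The increments of $(W,\Gamma^n(\hat W))$ over the intervals $I_k$ are i.i.d. Consider an entry of $\Gamma^n(\hat W)$ having $z$ indices equal to $0$. By scaling, its increment is distributed as $n^{-(1+z)/2}\xi$, where $\xi$ is the same entry for $n=t=1$. Its oscillation on $I_k$ has fourth moment $O(n^{-2})$. The largest oscillation therefore tends to $0$ in $L^4$, and it suffices to study the partial sums.

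If $z\ge2$, the partial sums tend to $0$ uniformly. If $z=1$, they tend uniformly to $tE\xi$ by the law of large numbers. In this case $E\xi=0$, except for $\xi=\int_0^1(W^\alpha_s)^2ds$, whose mean is $1/2$. Both conclusions agree with (15).

For $z=0$, put

$$\xi^{\gamma\alpha\beta}=\int_0^1\!\int_0^sW^\alpha_r\,dW^\beta_r\,dW^\gamma_s,\qquad\eta^\gamma=\int_0^1\big(s-\tfrac12\big)\,dW^\gamma_s.$$

For $n=t=1$, the $M$-entry is $\xi^{\gamma\alpha\beta}$. By (4), the $N$-entry is

$$\xi^{\gamma\alpha\beta}+\xi^{\gamma\beta\alpha}+\mathbf 1_{\{\alpha=\beta\}}\big(W^\gamma_1/2+\eta^\gamma\big).$$

By the Itô isometry, the variables $W^\gamma_1$, $\sqrt6\,\xi^{\gamma\alpha\beta}$ and $\sqrt{12}\,\eta^\gamma$ are centered and orthonormal. Donsker's theorem gives $(W,\Gamma^n(\hat W))\Rightarrow(W,\hat\Gamma)$.

This convergence is stable because $\Gamma^n(\hat W)$ is a function of $W$. Indeed, a bounded test variable may be replaced, both before and after passing to the limit, by its conditional expectation given $W$. The latter can be approximated in $L^1$ by bounded continuous functions of $W$. $\square$

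LEMMA 7.3. *Let $V^n$ have $(\star)$ and converge stably to a continuous semimartingale $V$. Let $G^n$ be predictable matrix processes with $(G^n-G)^*\to0$ in probability, where $G$ is continuous and adapted. Then $\int G^ndV^n$ has $(\star)$ and converges stably to $\int G\,dV$.*

PROOF. Property $(\star)$ follows from (P1). Let $G^{[\ell]}$ be $G$ frozen at the left endpoints of the grid of mesh $1/\ell$. The Riemann sum $\int G^{[\ell]}dV^n$ is a continuous function of $(G,V^n)$, so it converges stably to $\int G^{[\ell]}dV$. This in turn tends to $\int G\,dV$ as $\ell\to\infty$. Moreover,

$$\Big|\int(G^n-G^{[\ell]})\,dV^n\Big|_\star\le\kappa\,(G^n-G^{[\ell]})^*\,|V^n|_\star.$$

Now apply (P1) and (P3). $\square$

LEMMA 7.4. *Let $V^n=S^n+\sum_p\int G^n_pV^n\,dY^p$, where $S^n$ is continuous, adapted and null at zero, the matrices $G^n_p$ are predictable, and $G^{n*}$ is tight.*

(a) *If $S^{n*}$ is tight, or tends to $0$ in probability, then the same holds for $V^{n*}$.*

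(b) *Suppose that $S^n\to S$ stably, with $S$ adapted, and that $(G^n-G)^*\to0$ in probability, with $G$ continuous and adapted. Then $V^n$ converges stably to the solution of $V=S+\sum_p\int G_pV\,dY^p$.*

PROOF. Let $\Lambda_t$ be the sum of $t$, the trace of $C_t$ and the variation of $A$ on $[0,t]$. Let $T\le1$ be the first time at which $\Lambda>r$, $|G^n|>r$ or $|S^n|>\varepsilon$. Put

$$\chi(u)=E\sup\{|V^n_t|^2:\ t\le T,\ \Lambda_t\le u\},$$

which we may assume finite by a further localization. The Doob and Cauchy–Schwarz inequalities give $\chi(u)\le2\varepsilon^2+\kappa_r\int_0^u\chi(u')\,du'$ for $u\le r$. By Gronwall's lemma, with a new constant $\kappa_r$,

$$P(V^{n*}>\delta)\le\kappa_r\varepsilon^2/\delta^2+P(S^{n*}>\varepsilon)+P(G^{n*}>r)+P(\Lambda_1>r).\tag{16}$$

This proves (a).

For (b), let $\mathcal V(S)$ denote the solution with coefficients $G$ and forcing term $S$. It is linear in $S$, and

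$$V^n-\mathcal V(S^n)=\mathcal V\Big(\sum_p\int(G^n_p-G_p)V^n\,dY^p\Big).$$

By (a) and (P1), the right side tends to $0$ uniformly in probability.

Put $S^{n,\ell}_t=\ell\int_{t-1/\ell}^tS^n_s\,ds$, with $S^n=0$ at negative times. Let $\Phi$ be the invertible matrix solution of $\Phi=I+\sum_p\int G_p\Phi\,dY^p$. Integration by parts gives

$$\mathcal V(S^{n,\ell})_t=\Phi_t\int_0^t\Phi_s^{-1}\,\ell\,(S^n_s-S^n_{s-1/\ell})\,ds.$$

This is a continuous function of $(\Phi,\Phi^{-1},S^n)$, so it converges stably to the same expression with $S$ in place of $S^n$.

The laws of $S^n$ are tight in the space of continuous paths. Hence $(S^n-S^{n,\ell})^*\to0$ in probability as $\ell\to\infty$, uniformly in $n$. By (16), the same holds for $(\mathcal V(S^n)-\mathcal V(S^{n,\ell}))^*$, and likewise for the limit $S$. We conclude by (P3). $\square$
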